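\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{dsfont}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\C}{\mathds{C}}
\newcommand{\E}{\mathds{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Chains of compatible measurements reveal nonlocality without local contextuality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compatibility relations among local measurements allow a Bell test to detect states that standard tests miss. We show that a chain of measurements, each compatible only with its neighbors, is as powerful for this purpose as any other compatibility structure, although it admits no Kochen-Specker contextuality. With a chain in one laboratory, a state is nonlocal if and only if it is steerable, and one explicit family of inequalities detects all such states. With a chain in each laboratory, every entangled state is nonlocal. The critical visibilities of the two-qubit Werner state are thus $1/2$ and $1/3$. For Werner states of local dimension $d$ at distance $s$ from separability, the shortest sufficient chains have length between $s^{-(d-1)}$ and $s^{-d}$, up to factors that depend only on $d$.
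\end{abstract}

\maketitle

\section{Introduction}

Bell nonlocality \cite{Bell,Review} and Kochen-Specker contextuality \cite{KS} are two obstructions to a classical account of quantum measurements. The first concerns distant systems, and the second concerns compatible measurements on a single system. An experiment in which distant parties perform compatible measurements has room for both, and it is natural to ask what each of them contributes.

In a standard Bell test, a violation requires (i) an entangled state and (ii) incompatible measurements. There are, however, entangled states \cite{Werner,Barrett} and incompatible measurements \cite{HQB,BV} that never produce one. Temistocles, Rabelo and Terra Cunha \cite{TRT} proposed to narrow the first gap with \emph{extended Bell scenarios}. In these, a party jointly performs compatible measurements, and the local hidden variable model must respect the corresponding no-disturbance conditions. They characterized the case in which Alice has two dichotomic measurements and Bob has four, arranged in a square. They then showed numerically that the inequality
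\begin{multline}\label{eq:TRT}
\langle(1-B_0)[A_0(B_1+B_3)+A_1(B_1-B_3)]\rangle\\+2\langle B_0\rangle\le 2
\end{multline}
detects two-qubit states that satisfy the CHSH inequality.

This proposal led to the broadcast scenario \cite{BHC,Boghiu}, in which compatibility is enforced by spatial separation. A common benchmark is the Werner state
\begin{equation}\label{eq:werner}
\rho_v=v\proj{\Psi^-}+(1-v)\id/4 ,
\end{equation}
which is entangled for $v>1/3$. Bowles, Hirsch and Cavalcanti \cite{BHC} showed that it is nonlocal in the extended sense for $v>1/\sqrt3$ and, numerically, for $v>0.559$. We know of no lower value in the literature. Sekatski and Pauwels \cite{SP} reached all entangled states, but only against models whose devices obey quantum theory.

In this manuscript we consider \emph{chains}, in which the compatibility graph is a path. Inequality~\eqref{eq:TRT} is an example, since it involves only $B_1$, $B_0$ and $B_3$. Chains look weak: every assignment of values to their measurements is consistent, so they exhibit no contextuality, quantum or otherwise. We prove that they nevertheless detect every state that any compatibility structure can detect. With one chain these are the steerable states, and condition (ii) on Alice's measurements becomes sufficient. With two chains condition (i) becomes sufficient. We also bound the required length from above and below.

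\section{The scenario}\label{sec:scenario}

Alice chooses a measurement $x\in\{1,\dots,m\}$ and obtains $a\in\{1,\dots,k\}$. Bob has measurements $B_0,\dots,B_n$ with outcomes in a finite set $\B$. His contexts are the pairs $(B_{t-1},B_t)$, $t=1,\dots,n$, which we call the \emph{links} of a chain of length $n$. In each round he measures one link. The behavior is thus a collection of probabilities $p(a,b,b'|x,t)$.

A behavior of Bob's box is \emph{no-disturbing} if
\begin{equation}\label{eq:nd}
\sum_{b'}p(b',b|t)=\sum_{b'}p(b,b'|t+1)=:p_t(b)
\end{equation}
for all $b$ and $1\le t<n$. Following Ref.~\cite{TRT}, a joint behavior is \emph{local} if
\begin{equation}\label{eq:local}
p(a,b,b'|x,t)=\sum_\lambda q(\lambda)\,p(a|x,\lambda)\,p(b,b'|t,\lambda),
\end{equation}
where each response of Bob is no-disturbing. The definition is the same for other finite compatibility structures, and when both parties have contexts. Local behaviors form a polytope, so continuous variables $\lambda$ add nothing.

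Any no-disturbing behavior of a chain is recovered as the marginals of
\begin{equation}\label{eq:glue}
\mu(b_0,\dots,b_n)=p(b_0,b_1|1)\prod_{t=1}^{n-1}\frac{p(b_t,b_{t+1}|t+1)}{p_t(b_t)},
\end{equation}
with $0/0=0$. This is the simplest case of Vorob'ev's theorem \cite{Vorobev}. Such behaviors are therefore \emph{noncontextual}, meaning that they are mixtures of global value assignments. In particular, a local bound needs to be checked only on pairs formed by a deterministic strategy $l=(l_1,\dots,l_m)$ of Alice and a string $(b_0,\dots,b_n)$ of Bob.

We now define the inequalities. Assume $k\ge2$ and $m\ge4$, which can always be arranged by repeating measurements. Let $N=k^m$, and label the standard basis $\{e_j\}$ of $\R^N$ by Alice's deterministic strategies. The matrix
\begin{equation}\label{eq:Pi}
\Pi_{lj}=\frac1N\Big[1+\sum_{x=1}^m(k\delta_{l_xj_x}-1)\Big]
\end{equation}
is the orthogonal projector onto the \emph{additive} vectors, those of the form $j\mapsto\sum_xw_x(j_x)$. Its diagonal entries are $[1+m(k-1)]/k^m<1/2$. Define
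\begin{equation}\label{eq:Z}
u_j=e_j-\Pi e_j,\qquad Z=\Big\{\sum_jy_ju_j:\ 0\le y_j\le1\Big\}.
\end{equation}
The $u_j$ are nonzero and distinct, because $\|\Pi e_j\|<1/\sqrt2$ prevents $\Pi$ from fixing $e_j$ or $e_j-e_l$ with $l\neq j$.

Bob's outcomes are labeled by a finite subset $\B\subset Z$, chosen in Appendix~\ref{app:chain}, that depends only on $m$ and $k$. For $z\in Z$, the number $Nz(l)$ ranges over an interval of length
\begin{equation}\label{eq:K}
K=N\sum_j|\delta_{lj}-\Pi_{lj}|,
\end{equation}
where $z(l)$ is the $l$th coordinate of $z$. By symmetry, $K$ does not depend on $l$. Take the coefficients
\begin{equation}\label{eq:coef}
c(a,x;b,b')=\begin{cases}
k\delta_{aj_x}-1+1/m,& b'-b=u_j,\\
0,& b'=b,\\
K/m,&\text{otherwise}.
\end{cases}
\end{equation}
Then every local behavior satisfies
\begin{equation}\label{eq:ineq}
I_n:=\sum_{t=1}^n\sum_{x,a,b,b'}c(a,x;b,b')\,p(a,b,b'|x,t)\ge-K .
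\end{equation}

To prove this, fix a strategy $l$. We claim that
\begin{equation}\label{eq:step}
\sum_xc(l_x,x;b,b')\ge N[b(l)-b'(l)].
\end{equation}
If $b'-b=u_j$, the left-hand side is $N\Pi_{lj}=N\delta_{lj}-Nu_j(l)\ge-Nu_j(l)$. If $b'=b$, both sides vanish. Otherwise the left-hand side is $K$, which bounds the right-hand side. Summing Eq.~\eqref{eq:step} along any string gives $I_n\ge N[b_0(l)-b_n(l)]\ge-K$.

The sum telescopes, as in the chained inequalities of Braunstein and Caves \cite{BC}, so the local bound does not depend on $n$. A fixed negative contribution from each link therefore produces a violation in a long enough chain.

\section{Chains on quantum systems}\label{sec:quantum}

All Hilbert spaces below are finite dimensional. As in Ref.~\cite{TRT}, Bob may embed his system in a larger space by an isometry $V:\C^d\to\Hil$. A \emph{quantum chain} is a sequence of projective measurements $\{Q_{b|t}\}_b$ on $\Hil$ with $[Q_{b|t-1},Q_{b'|t}]=0$ for all $b$, $b'$ and $t$. If Alice measures POVMs $\{A_{a|x}\}_a$, the behavior is
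\begin{equation}
p(a,b,b'|x,t)=\tr\big(\sigma_{a|x}V^\dagger Q_{b|t-1}Q_{b'|t}V\big),
\end{equation}
where $\sigma_{a|x}=\tr_A[\rho\,(A_{a|x}\otimes\id)]$ is the \emph{assemblage} prepared for Bob.

An assemblage is \emph{unsteerable} \cite{WJD} if
\begin{equation}\label{eq:lhs}
\sigma_{a|x}=\sum_{j:\,j_x=a}\tau_j
\end{equation}
for some operators $\tau_j\ge0$. We call $\rho$ steerable from Alice to Bob if some finite family of POVMs gives a steerable assemblage. We call $\rho$ \emph{extended-local} \cite{TRT} if its behavior is local for all POVMs of Alice and all families of POVMs of Bob that commute within each context.

Our results rest on the following construction, given in Appendix~\ref{app:chain}.

\medskip\noindent\textbf{Lemma 1:} Let $\Pi$ be an orthogonal projector on $\R^N$ with rational entries, such that $\Pi$ fixes $(1,\dots,1)$ and $\Pi_{jj}<1/2$ for all $j$. Define $u_j$ and $Z$ by Eq.~\eqref{eq:Z}. There is a finite set $\B\subset Z$ with the following property. Whenever operators $E_j\ge0$ on $\C^d$ satisfy
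\begin{equation}\label{eq:E}
\sum_jE_j\le\id,\qquad\sum_j\Pi_{lj}E_j=E_l\quad\text{for all }l,
\end{equation}
there is an infinite quantum chain with outcomes in $\B$ for which $M(b,b')=V^\dagger Q_{b|t-1}Q_{b'|t}V$ is independent of $t$, vanishes unless $b'-b\in\{0,u_1,\dots,u_N\}$, and obeys
\begin{equation}\label{eq:jump}
\sum_{b'-b=u_j}M(b,b')=E_j .
\end{equation}

Bob's outcome can be pictured as a counter. Each link measures the effects $E_j$ and records the result by moving the counter by $u_j$. A hidden string must keep the counter inside $Z$, so the frequencies of its moves obey the linear relations \eqref{eq:E} up to $O(1/n)$. In Appendix~\ref{app:steer} we use this to prove the following.

\medskip\noindent\textbf{Theorem 1:} For every steerable assemblage there are a number $\Delta>0$ and a quantum chain such that $I_n=-n\Delta$ for all $n$. Inequality~\eqref{eq:ineq} is thus violated when $n>K/\Delta$. Consequently, the following are equivalent:
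\begin{itemize}
\item[(a)] $\rho$ is extended-local;
\item[(b)] $\rho$ gives local behaviors whenever Bob measures a quantum chain;
\item[(c)] $\rho$ is not steerable from Alice to Bob.
\end{itemize}

A finite family of POVMs fails to be jointly measurable exactly when it prepares a steerable assemblage from a maximally entangled state \cite{QVB,UMG}. Hence \emph{every} incompatible family of Alice violates one of the inequalities \eqref{eq:ineq}.

The chain in Theorem 1 is tailored to the assemblage. In Appendix~\ref{app:tomo} we construct chains that depend only on the dimension and on an accuracy $\varepsilon$.

\medskip\noindent\textbf{Theorem 2:} For each $d\ge2$ there is a constant $c_d$ with the following property. If $0<\varepsilon\le1$ and $n\ge c_d\varepsilon^{-d}$, there are a quantum chain with link effects $M(b,b')$ and Hermitian $d\times d$ matrices $F(b,b')$ such that
\begin{equation}\label{eq:pos}
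H:=\sum_{t=1}^nF(b_{t-1},b_t)\ge0
\end{equation}
for every string $(b_0,\dots,b_n)$, while
\begin{equation}\label{eq:mean}
n\sum_{b,b'}\tr[\tau M(b,b')]F(b,b')=\tau+\varepsilon\tr(\tau)\id=:\Lambda_\varepsilon(\tau)
\end{equation}
for every operator $\tau$ on $\C^d$.

\medskip
Every classical value assignment is thus decoded into an unnormalized quantum state. On a quantum system, the same decoding returns its true state with slight noise.

\medskip\noindent\textbf{Corollary:} A state is entangled if and only if it gives a nonlocal behavior when both parties measure suitable quantum chains.

\medskip\noindent\textbf{Proof:} Separable states give local behaviors, since quantum responses are no-disturbing. If $\rho$ is entangled, there is a Hermitian $W$ with $\tr(W\rho)<0$ and $\tr[W(X\otimes Y)]\ge0$ for all $X,Y\ge0$ \cite{HHH}. Give each party a chain from Theorem 2. The quantity $\langle\tr[W(H_A\otimes H_B)]\rangle$ is a linear function of the behavior, because each of its terms involves one link of each party. It is nonnegative on local behaviors, by Eqs.~\eqref{eq:glue} and \eqref{eq:pos}. By Eq.~\eqref{eq:mean}, its quantum value is
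\begin{equation}\label{eq:two}
\tr[W(\Lambda_\varepsilon\otimes\Lambda_\varepsilon)(\rho)],
\end{equation}
which is negative for small $\varepsilon$. \hfill$\square$

\section{Application}\label{sec:app}

Consider first $m=4$ dichotomic measurements with outcomes $A_x=\pm1$. Here $N\Pi_{lj}=5-2h$, where $h$ is the Hamming distance between $l$ and $j$. Equation~\eqref{eq:K} gives $K=11+4\cdot3+6+4+3=36$.

If the outcomes of link $t$ differ by $u_j$, set $L_t=1$ and $J_{t,x}=j_x$. If they are equal, set $L_t=J_{t,x}=0$. In all other cases set $L_t=36$ and $J_{t,x}=0$. Inequality~\eqref{eq:ineq} becomes
\begin{equation}\label{eq:example}
\sum_{t=1}^n\Big(\langle L_t\rangle+\sum_{x=1}^4\langle A_xJ_{t,x}\rangle\Big)\ge-36 .
\end{equation}

Let Alice measure the spin of her half of $\rho_v$ along unit vectors $\vec r_x$. We take $\vec r_2,\vec r_3,\vec r_4$ at mutual angles of $120^\circ$ in the plane orthogonal to $\vec r_1$, an arrangement known from steering tests \cite{Bavaresco}. Put
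\begin{equation}
E_j=\frac1{16}\Big[\id+\frac{1}{\sqrt{13}}\Big(2j_1\vec r_1+\frac32\sum_{x=2}^4j_x\vec r_x\Big)\cdot\vec\sigma\Big].
\end{equation}
The vectors $\pm\vec r_2\pm\vec r_3\pm\vec r_4$ have length $0$ or $2$, so $E_j\ge0$. These effects are additive in $j$ and sum to $\id$, so Lemma 1 applies. Each link then contributes
\begin{equation}
1-\frac{v}{\sqrt{13}}\Big(2+\frac92\Big)=1-\frac{\sqrt{13}}{2}v .
\end{equation}
Inequality~\eqref{eq:example} is therefore violated when
\begin{equation}
v>\frac2{\sqrt{13}}\Big(1+\frac{36}n\Big).
\end{equation}
This threshold is below $0.5575$ for $n=7200$, and tends to $2/\sqrt{13}\approx0.5547$. Four measurements of Alice thus suffice to pass the value $0.559$.

With more measurements, Theorem 1 reaches the steering threshold of $\rho_v$, which is $1/2$ for general POVMs \cite{WJD,Renner,ZC}. No compatibility structure in a single laboratory can do better. With two chains the threshold is $1/3$.

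The Corollary also covers the two families studied in Ref.~\cite{TRT}. These mix $\sqrt\alpha\ket{01}+\sqrt{1-\alpha}\ket{10}$, with weight $w$, and either $\proj{00}$ or $\id/4$. For $0<\alpha<1$, their partial transposes have a negative eigenvalue when $w>0$ and when $w>1/[1+4\sqrt{\alpha(1-\alpha)}]$, respectively. Two chains detect them throughout these ranges.

We now ask how long the chains must be. Let $v_n$ be the largest visibility at which $\rho_v$ is local for all POVMs of Alice and all chains of length $n$ of Bob. In dimension $d$, consider the entangled Werner states \cite{Werner}
\begin{equation}\label{eq:omega}
\omega_s=\frac{(d+s)\id-(1+ds)\mathds{F}}{d(d^2-1)},\qquad0<s\le1,
\end{equation}
where $\mathds{F}$ is the swap operator and $\tr(\mathds{F}\omega_s)=-s$. Let $n_d(s)$ be the least $n$ for which two chains of length $n$ reveal the nonlocality of $\omega_s$. In Appendix~\ref{app:length} we prove the following.

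\medskip\noindent\textbf{Theorem 3:} For all $n\ge1$, $d\ge2$ and $0<s\le1$,
\begin{gather}
\frac12+\frac1{16n+2}\le v_n\le\frac12+\sqrt{\frac{c_2}n},\label{eq:vn}\\
\frac1{2d}\Big(\frac1{4ds}\Big)^{d-1}<n_d(s)\le\Big\lceil c_d\Big(\frac{d+3}s\Big)^d\Big\rceil.\label{eq:nds}
\end{gather}
The lower bounds remain valid if Bob's chain is replaced by any structure with $n$ contexts in which his marginal behavior is noncontextual.

\medskip
No fixed length suffices for all states, then, but in fixed dimension the length grows only polynomially as the threshold is approached.

\section{Discussion}

For unrestricted compatibility structures, the equivalence of (a) and (c) in Theorem 1 can be anticipated from Gleason's theorem \cite{Gleason}. A no-disturbing response to \emph{all} projective measurements in dimension at least three is a quantum state. Arguments that combine locality with Gleason or Kochen-Specker structures have a long history \cite{HR,BS,Barnum,Cabello}, and we claim no credit for that route. It depends on structures that forbid deterministic responses. Our contribution is that such structures are unnecessary: a chain allows every deterministic response and still yields the Gleason-like statement of Theorem 2.

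A second close relative is the detection of steering \cite{TU} and of entanglement \cite{Zhang1,Zhang2} through generalized noncontextuality \cite{Spekkens}. There, hidden responses are \emph{assumed} to obey the linear identities that hold among the effects. Here we assume only Eq.~\eqref{eq:nd}, for commuting projective measurements, and the identities are \emph{derived} for the average along the chain. The last step, which turns a witness into an inequality, is the one used in those works and in measurement-device-independent witnessing \cite{Branciard}.

Mazzari \emph{et al.} \cite{Mazzari} distinguish local models with noncontextual responses from those with no-disturbing responses. By Eq.~\eqref{eq:glue}, the two notions agree for chains. If arbitrary disturbance is allowed, each link is just one measurement of a standard Bell test, and the advantage disappears.

A bounded disturbance can be tolerated. Suppose that, for each $\lambda$, the two distributions of each shared $B_t$ differ by at most $\delta$ in total variation. Then the two mean values of $Nb_t(l)$ differ by at most $K\delta$. Averaging Eq.~\eqref{eq:step} and summing over the links gives $I_n\ge-K[1+(n-1)\delta]$. Long chains violate this bound whenever $\delta<\Delta/K$.

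Our tests have two limitations. First, they are not device independent. Measurements that are not neighbors need not commute, so the chain cannot in general be divided among separated parties. No-disturbance is thus an assumption, as in the general framework of Ref.~\cite{TRT}. Our thresholds improve on Ref.~\cite{BHC} within that framework, but they are not thresholds for the broadcast scenario. Second, the measurements have many outcomes, and we have not tried to minimize their number.

\section{Conclusion}

We have shown that chains of pairwise commuting measurements exhaust the power of extended Bell scenarios to detect nonlocal states. One chain detects exactly the steerable states, and two chains detect exactly the entangled ones. The advantage found in Ref.~\cite{TRT} can therefore be brought to its limit with no local contextuality. It remains open to close the gaps in Theorem 3, and to decide whether a number of outcomes bounded in terms of the dimension suffices.

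\appendix

\section{Construction of the chain}\label{app:chain}

Here we prove Lemma 1. We first build a POVM on pairs of outcomes whose two marginals coincide, and then dilate it. The weights we use are box splines. Equations~\eqref{eq:unity} and \eqref{eq:balance} below come from their standard partition-of-unity and differentiation properties \cite{Box}, which we rederive for completeness.

\textbf{Proof:} Let $R=\ker\Pi$. The $u_j$ span $R$ and sum to zero, so any $N-1$ of them span $R$. Since they are rational, their integer combinations form a lattice $\Gamma$ in $R$. Normalize the Lebesgue measure of $R$ so that $R/\Gamma$ has volume one.

Let $Y_1,\dots,Y_N$ be independent and uniform on $[0,1]$, and put
\begin{equation}
S=\sum_lY_lu_l,\qquad S_j=\sum_{l\ne j}Y_lu_l .
\end{equation}
Each $S_j$ has a density $f_j\ge0$ on $R$, which we take to vanish outside the range of $S_j$. Then $f_j(z)>0$ implies that both $z$ and $z+u_j$ lie in $Z$.

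Let $\kappa\ne0$ belong to the dual lattice of $\Gamma$. The integers $\kappa\cdot u_l$ with $l\ne j$ are not all zero, so
\begin{equation}
\E\,e^{2\pi i\kappa\cdot S_j}=\prod_{l\ne j}\int_0^1e^{2\pi iy\,\kappa\cdot u_l}dy=0 .
\end{equation}
Hence $S_j$ is uniform modulo $\Gamma$. In terms of its density,
\begin{equation}\label{eq:unity}
\sum_{z\in\theta+\Gamma}f_j(z)=1\quad\text{for almost every }\theta\in R .
\end{equation}

Next, let $w\in\R^N$ satisfy $\Pi w=w$, that is, $\sum_jw_ju_j=0$. For any smooth function $\varphi$ on $R$, integration over $Y_j$ gives
\begin{equation}
\E[\varphi(S_j+u_j)-\varphi(S_j)]=\E[u_j\cdot\nabla\varphi(S)].
\end{equation}
Multiplying by $w_j$ and summing over $j$ makes the right-hand side vanish. Therefore
\begin{equation}\label{eq:balance}
\sum_jw_jf_j(z-u_j)=\sum_jw_jf_j(z)
\end{equation}
for almost every $z$.

Since $\Gamma$ is countable, almost every $\theta$ has two properties. Equation~\eqref{eq:unity} holds for all $j$. Equation~\eqref{eq:balance} holds at every point of $\theta+\Gamma$ for a basis of the vectors $w$, and hence for all of them. Fix such a $\theta$ and let $\B=Z\cap(\theta+\Gamma)$. This set is finite and nonempty, and does not depend on the $E_j$.

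Choose any $b_*\in\B$. Define $M$ on $\B\times\B$ by
\begin{equation}
M(b,b+u_j)=f_j(b)E_j,\quad M(b_*,b_*)=\id-\sum_jE_j,
\end{equation}
and $M=0$ on the remaining pairs. By Eq.~\eqref{eq:unity} and the support property of $f_j$, this is a POVM that satisfies Eq.~\eqref{eq:jump}. For every $\xi\in\C^d$, Eq.~\eqref{eq:E} allows us to take $w_j=\langle\xi|E_j|\xi\rangle$ in Eq.~\eqref{eq:balance}. This gives
\begin{equation}\label{eq:marg}
\sum_{b'}M(b',b)=\sum_{b'}M(b,b')\quad\text{for all }b\in\B .
\end{equation}

We now dilate $M$. On $\Hil=\C^\B\otimes\C^\B\otimes\C^d$, define
\begin{gather}
V\xi=\sum_{b,b'}\ket b\otimes\ket{b'}\otimes\sqrt{M(b,b')}\,\xi,\\
Q_{b|0}=\proj b\otimes\id\otimes\id,\qquad Q_{b|1}=\id\otimes\proj b\otimes\id .
\end{gather}
Then $V$ is an isometry, the two measurements commute, and $V^\dagger Q_{b|0}Q_{b'|1}V=M(b,b')$.

By Eq.~\eqref{eq:marg}, $\|Q_{b|0}V\xi\|=\|Q_{b|1}V\xi\|$ for all $\xi$. The map $Q_{b|0}V\xi\mapsto Q_{b|1}V\xi$ is thus a well-defined isometry. It extends to a unitary $U_b$ from the range of $Q_{b|0}$ onto the range of $Q_{b|1}$, since these have equal dimension. The direct sum $U$ of the $U_b$ is a unitary on $\Hil$ with
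\begin{equation}
UV=V,\qquad UQ_{b|0}U^\dagger=Q_{b|1}.
\end{equation}
Set $Q_{b|t}=U^tQ_{b|0}U^{-t}$. Link $t$ is the first link conjugated by $U^{t-1}$, so its measurements commute. Since $UV=V$, its effects on $\C^d$ are again $M(b,b')$. \hfill$\square$

\section{Nonlocality of steerable states}\label{app:steer}

Here we prove Theorem 1.

\textbf{Proof:} The families of the form \eqref{eq:lhs} constitute a closed convex cone. A steerable assemblage lies outside it. By separation, there are Hermitian operators $W_{a|x}$ such that
\begin{gather}
W_j:=\sum_xW_{j_x|x}\ge0\quad\text{for all }j,\\
\sum_{a,x}\tr(W_{a|x}\sigma_{a|x})=-\Delta<0 .
\end{gather}
Write $\overline W_x=\frac1k\sum_aW_{a|x}$ and $\overline W=\sum_x\overline W_x=\frac1N\sum_jW_j$. Rescale so that $\overline W\le\id$. The effects $E_j=W_j/N$ are additive in $j$, so they satisfy Eq.~\eqref{eq:E} for the projector \eqref{eq:Pi}.

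Let Bob use the chain given by Lemma 1. The third case of Eq.~\eqref{eq:coef} never occurs. Since $k\sum_{j:\,j_x=a}E_j=W_{a|x}+\overline W-\overline W_x$, we obtain
\begin{equation}
\sum_{b,b'}c(a,x;b,b')M(b,b')=W_{a|x}-\overline W_x+\overline W/m .
\end{equation}
Take the trace against $\sigma_{a|x}$ and sum over $a$ and $x$. The last two terms cancel, because $\sum_a\sigma_{a|x}$ does not depend on $x$. Each link therefore contributes $-\Delta$, and $I_n=-n\Delta$.

This shows that (b) implies (c), and (a) trivially implies (b). Finally, suppose that Eq.~\eqref{eq:lhs} holds. Take $\lambda=j$ with probability $\tr\tau_j$. Let Alice output $j_x$, and let Bob respond by Born's rule for the state $\tau_j/\tr\tau_j$. His response is no-disturbing in any compatibility structure, and the model reproduces the quantum behavior. Hence (c) implies (a). \hfill$\square$

\section{Decoding value assignments}\label{app:tomo}

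Here we prove Theorem 2. Call a complex matrix rational if its real and imaginary parts are.

\textbf{Proof:} Fix $d^2$ rational rank-one projectors $\phi_i$ that span the Hermitian matrices. There is a constant $C\ge1$, depending only on $d$, such that
\begin{equation}
\sum_i[\tr(X\phi_i)]^2\ge\frac{1+d^2}C\tr X^2
\end{equation}
for all Hermitian $X$. Put $\eta=\varepsilon/(4C)$.

Choose a list of $N_0>2C$ rational rank-one projectors, repetitions allowed, such that every rank-one projector $\phi$ has $\tr(\phi\psi)\ge1-\eta$ for some $\psi$ in the list. This is possible with $N_0=O(\eta^{-(d-1)})$. Indeed, the pure states form a compact manifold of real dimension $2(d-1)$, the quantity $1-\tr(\phi\psi)$ is half the squared Hilbert-Schmidt distance, and rational projectors are dense. Append $N_0$ copies of each $\phi_i$, obtaining $\psi_1,\dots,\psi_N$ with $N=(1+d^2)N_0$.

The map $\mathcal S(X)=\frac1N\sum_j\tr(X\psi_j)\psi_j$ is self-adjoint for the Hilbert-Schmidt product, and its eigenvalues are at least $1/C$. Hence $D_j=\mathcal S^{-1}(\psi_j)$ has Hilbert-Schmidt norm at most $C$. The matrix
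\begin{equation}
\Pi_{lj}=\tr(\psi_lD_j)/N
\end{equation}
is the orthogonal projector onto the vectors $(\tr X\psi_j)_j$ with $X$ Hermitian. This subspace has a rational basis, so $\Pi$ is rational, and it contains $(1,\dots,1)$. Moreover, $|\Pi_{lj}|\le C/N<1/2$. The effects $E_j=\psi_j/N$ satisfy Eq.~\eqref{eq:E}, so Lemma 1 provides a chain.

Let $K'=N(1+C)$. Then $N|b(l)-b'(l)|\le K'$ for all $b,b'\in Z$ and all $l$. Define
\begin{equation}
F_0(b,b')=\begin{cases}D_j,&b'-b=u_j,\\0,&b'=b,\\K'\id,&\text{otherwise},\end{cases}
\end{equation}
and $F=(F_0+\varepsilon\id)/n$. Equation~\eqref{eq:mean} follows from Eq.~\eqref{eq:jump}, because $\sum_j\tr(\tau E_j)D_j=\mathcal S^{-1}(\mathcal S(\tau))=\tau$.

To prove Eq.~\eqref{eq:pos}, fix a string and let $G=\sum_tF_0(b_{t-1},b_t)$. The argument for Eq.~\eqref{eq:step} gives $\tr[\psi_lF_0(b,b')]\ge N[b(l)-b'(l)]$. Summing along the string,
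\begin{equation}
\tr(\psi_lG)\ge-K'\quad\text{for all }l .
\end{equation}
Up to a multiple of $\id$, $G$ is a sum of at most $n$ matrices $D_j$. Its extreme eigenvalues thus satisfy $g_{\max}-g_{\min}\le2nC$. Choose $\psi_l$ with overlap at least $1-\eta$ with an eigenvector for $g_{\min}$. Then
\begin{equation}
-K'\le\tr(\psi_lG)\le g_{\min}+2nC\eta=g_{\min}+n\varepsilon/2 .
\end{equation}
Hence $H=G/n+\varepsilon\id\ge0$ whenever $n\ge2K'/\varepsilon$. Finally, $2K'/\varepsilon\le c_d\varepsilon^{-d}$ for a constant $c_d$ that depends only on $d$. \hfill$\square$

\section{Bounds on the length}\label{app:length}

Here we prove Theorem 3, starting with the upper bounds.

Let Alice measure spins along $\vec r_1,\dots,\vec r_m$, and put $\beta=\max_{|\vec h|=1}\frac1m\sum_x|\vec r_x\cdot\vec h|$. The mean of $|\vec r\cdot\vec h|$ over the sphere is $1/2$, so nearly uniform directions bring $\beta$ arbitrarily close to $1/2$. Give Bob the chain of Theorem 2 with $\varepsilon=\sqrt{c_2/n}$; if $\varepsilon>1$, there is nothing to prove. Since $H\ge0$ for every string, local behaviors satisfy
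\begin{equation}
\beta\langle\tr H\rangle+\frac1m\sum_x\langle A_x\tr(H\,\vec r_x\cdot\vec\sigma)\rangle\ge0 .
\end{equation}
For $\rho_v$, the left-hand side equals $\beta(1+2\varepsilon)-v$. Hence $v_n\le1/2+\varepsilon$.

For $\omega_s$, take $W=\mathds{F}$ in the Corollary. This is allowed because $\tr[\mathds{F}(X\otimes Y)]=\tr(XY)\ge0$ for $X,Y\ge0$. The value \eqref{eq:two} is $-s+2\varepsilon+d\varepsilon^2$, which is negative for $\varepsilon=s/(d+3)$. This proves the upper bound in Eq.~\eqref{eq:nds}.

For the lower bounds, we start from a model with slightly negative responses and repair it by adding noise. Let Bob have any structure with $n$ contexts. An \emph{event} $e$ is a context together with a joint outcome, and $M_e$ is its effect on $\C^d$. Alice's events are denoted by $g$. We write $y_-=\max(-y,0)$.

\medskip\noindent\textbf{Lemma 2:} Suppose that the behavior $\tr(M_e)/d$ is noncontextual. Let $\lambda$ be a random variable, and let $T_\lambda$ be uniformly bounded Hermitian operators with
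\begin{equation}\label{eq:neg}
\E[\tr(T_\lambda\phi)]_-\le\eta
\end{equation}
for every rank-one projector $\phi$. Let $p_\lambda$ be no-disturbing behaviors of Alice with $p_\lambda(g)\le r(g)$, where $r$ is a multiple of a no-disturbing behavior. Then
\begin{equation}\label{eq:repair}
\E[p_\lambda(g)\tr(T_\lambda M_e)]+n\eta\,r(g)\tr M_e
\end{equation}
is a nonnegative multiple of a local behavior.

\medskip\noindent\textbf{Proof:} By the spectral theorem and the subadditivity of $y_-$, Eq.~\eqref{eq:neg} implies $\E[\tr(T_\lambda M_e)]_-\le\eta\tr M_e$. Identify each global assignment $\gamma$ of Bob with the set of $n$ events it selects. By hypothesis, there are weights $\mu(\gamma)\ge0$ with $\sum_{\gamma\ni e}\mu(\gamma)=\tr M_e$. For $\mu(\gamma)>0$, define
\begin{equation}
h_\lambda(\gamma)=\sum_{e\in\gamma}\frac{[\tr(T_\lambda M_e)]_-}{\tr M_e},
\end{equation}
so that $\E\,h_\lambda(\gamma)\le n\eta$. Now put
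\begin{align}
q_\lambda(e)&=\tr(T_\lambda M_e)+\sum_{\gamma\ni e}\mu(\gamma)h_\lambda(\gamma),\\
r_\gamma(g)&=n\eta\,r(g)-\E[p_\lambda(g)h_\lambda(\gamma)].
\end{align}
Keeping only the term of $e$ in $h_\lambda(\gamma)$ shows that $q_\lambda\ge0$. The bound $p_\lambda\le r$ shows that $r_\gamma\ge0$. Both are linear combinations of no-disturbing behaviors, so both are nonnegative multiples of such behaviors. Expression~\eqref{eq:repair} equals
\begin{equation}
\E[p_\lambda(g)q_\lambda(e)]+\sum_{\gamma\ni e}\mu(\gamma)r_\gamma(g),
\end{equation}
which is a local model up to normalization. \hfill$\square$

\medskip
For Werner states, $\tr(M_e)/d$ is Bob's marginal behavior. It is noncontextual by assumption or, for a chain, by Eq.~\eqref{eq:glue}.

For Eq.~\eqref{eq:vn} we use the following result of Renner \cite{Renner}. Let $\vec\lambda$ be uniform on the unit sphere. For every qubit POVM $\{A_a\}$ there is a response $p(a|\vec\lambda)$, constant on each octant of a suitable orthonormal frame, such that
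\begin{equation}
\tr_A[\rho_{1/2}(A_a\otimes\id)]=\E\big[p(a|\vec\lambda)(\id+\vec\lambda\cdot\vec\sigma)/2\big].
\end{equation}
Taking the trace gives $\E\,p(a|\vec\lambda)=\tr A_a/2$. Each octant has probability $1/8$, so $p(a|\vec\lambda)\le r(a):=4\tr A_a$.

Take $T_\lambda=[\id+(1+\varepsilon)\vec\lambda\cdot\vec\sigma]/2$. Then
\begin{equation}
\E[\tr(T_\lambda\phi)]_-=\frac14\int_{-1}^1[1+(1+\varepsilon)z]_-\,dz\le\frac{\varepsilon^2}8 .
\end{equation}
With $\eta=\varepsilon^2/8$, expression~\eqref{eq:repair} is Born's rule for the operator
\begin{equation}
\rho_{(1+\varepsilon)/2}+2n\varepsilon^2\,\id/4=(1+2n\varepsilon^2)\rho_v,
\end{equation}
where $v=(1+\varepsilon)/(2+4n\varepsilon^2)$. The choice $\varepsilon=1/(4n)$ gives $v=1/2+1/(16n+2)$. Smaller visibilities follow by mixing with $\id/4$.

For Eq.~\eqref{eq:nds}, let $\psi$ be a Haar-random rank-one projector. Take
\begin{equation}
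p_\psi(g)=\tr(\psi A_g),\qquad T_\psi=\id-(1+\varepsilon)\psi,
\end{equation}
where $A_g$ are Alice's effects, and take $r(g)=\tr A_g$. The number $\tr(T_\psi\phi)$ is at least $-\varepsilon$. It is negative with probability $[\varepsilon/(1+\varepsilon)]^{d-1}$. Hence Eq.~\eqref{eq:neg} holds with $\eta=\varepsilon^d$, and expression~\eqref{eq:repair} is Born's rule for
\begin{equation}
X=\E[\psi\otimes T_\psi]+n\varepsilon^d\,\id\otimes\id .
\end{equation}
This operator commutes with every $U\otimes U$, so it is a linear combination of $\id$ and $\mathds{F}$. For $\varepsilon=(2dn)^{-1/(d-1)}\le1$ we have
\begin{gather}
\tr(\mathds{F}X)=-\varepsilon+dn\varepsilon^d=-\varepsilon/2,\\
\tr X=d-1-\varepsilon+d\varepsilon/2\in[1,2d].
\end{gather}
Thus $X$ is proportional to $\omega_{s_0}$ for some $s_0\in[\varepsilon/(4d),1/2]$. For $s\le s_0$, the state $\omega_s$ is a mixture of $\omega_{s_0}$ and the separable state $\omega_0\propto\E[\psi\otimes(\id-\psi)]$, so its behavior is local. Nonlocality therefore requires $s>\varepsilon/(4d)$, which is the lower bound in Eq.~\eqref{eq:nds}. \hfill$\square$

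\end{document}
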